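\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Boundary theory of the rough square-root process]{Boundary theory of the rough square-root process: universal exponent, local time and martingale measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

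\begin{abstract}
The Volterra square-root process with a rough kernel has an atom at zero. We determine its behaviour next to this atom for all completely monotone kernels that are regularly varying at zero with Hurst index $H\in(0,1/2)$. The law has a real analytic density on $(0,\infty)$ which is regularly varying at zero with index $\theta-1$. The exponent $\theta\in(0,1)$ solves an explicit equation and depends on $H$ alone. We construct a boundary local time, show that the zero set is a Cantor set of locally positive measure whose gaps have convergence exponent $1-2H\theta$, and prove an Engelbert--Schmidt zero-one law. This yields a necessary and sufficient condition for the existence of an equivalent local martingale measure in the rough Heston model with a variance-dependent drift. The proofs rest on two properties of the Volterra Riccati equation: it never explodes for non-real arguments, and its distance to the maximal solution obeys a ratio limit theorem.
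\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The behaviour of a one-dimensional diffusion at a reflecting boundary can be read off from its speed measure. This measure describes the law near the boundary, normalises the local time, and decides which integral functionals are finite. Integral tests of this kind go back to \cite{ES} and lead to exact criteria for the absence of arbitrage \cite{MU}. For the Cox--Ingersoll--Ross (CIR) process, the speed measure behaves like $x^{2b/\sigma^2-1}\dd x$ near zero.

In this work we develop the corresponding theory for the variance process of the rough Heston model \cite{ER19}, which is neither Markovian nor a semimartingale. It solves
\begin{equation}\label{eq:X}
 X_t=x_0+\int_0^tK(t-s)(b+\beta X_s)\dd s+\sigma\int_0^tK(t-s)\sqrt{X_s}\dd B_s .
\end{equation}
Throughout, $x_0,b\ge0$, $x_0+b>0$, $\beta\in\R$ and $\sigma>0$. The filtration $(\F_t)$ satisfies the usual conditions, and the kernel is rough in the following sense.
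\begin{enumerate}
\item[(K)] $K$ is completely monotone and $K(t)=t^{\alpha-1}\ell(t)/\Gamma(\alpha)$, where $\alpha=H+\frac12\in(\frac12,1)$ and $\ell$ is slowly varying at zero.
\end{enumerate}
The case $\ell\equiv1$ is the fractional kernel. By \cite[Theorem 6.1]{ALP}, equation \eqref{eq:X} has a nonnegative weak solution, which is unique in law. Its paths are H\"older continuous of every order below $H$, and its moments are locally bounded.

Friesen, Gerhold and Wiedermann \cite{FGW} proved under (K) that $\P[X_t=0]>0$ for small $t$, and for all $t$ if the kernel is fractional. The fractional case was found independently by Bourdon and Jeannin \cite{BJ}. It is deduced in \cite{FGW} that a constant nonzero risk premium is incompatible with an equivalent martingale measure. The atom also enters the recent proofs of pathwise non-uniqueness by Huber \cite{Huber} and Neuman \cite{Neuman}. Much less is known about small positive values. The law has a density on $(0,\infty)$ with some Besov regularity \cite{FJ}, and for the fractional kernel \cite[Proposition 2.2]{Neuman} gives the one-sided estimate $\P[X_{t+h}>0\mid X_t=0]\le Ch^\eta$.

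We identify the measure that takes over the role of the speed measure on $(0,\infty)$. Its exponent does not depend on $b$, $\beta$, $\sigma$, $x_0$ or $\ell$. The closest analogues of our results concern super-Brownian motion, where left tail exponents were found in \cite{MMP,MP} and boundary local times were constructed in \cite{Hughes,Hong}. From these works we take the idea of linearising at the maximal solution. A representation of $X$ in terms of a superprocess is given in \cite{Zit}, but we do not use it.

\subsection{The Volterra Riccati equation}

Let $L$ be the resolvent of the first kind of $K$, that is, the completely monotone function with $K*L=1$. Put $a(t)=b+x_0L(t)$. For $u\ge0$, the affine transformation formula \cite{ALP} reads $\E[e^{-uX_t}]=\exp(-(a*V_u)(t))$, where $V_u\ge0$ solves
\begin{equation}\label{eq:V}
 V_u=uK+K*\bigl(\beta V_u-\tfrac{\sigma^2}{2}V_u^2\bigr).
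\end{equation}
Similarly, let $\mathrm{d}S_t=S_t\sqrt{X_t}\dd W_t$ with $\mathrm{d}\langle W,B\rangle_t=\rho\dd t$. Then \cite[Theorem 7.1]{ALP} gives $\E[(S_t/S_0)^z]=\exp((a*\psi_z)(t))$ for $0\le\Re z\le1$, where
\begin{equation}\label{eq:psi}
 \psi_z=K*\bigl(\tfrac12(z^2-z)+(\beta+\rho\sigma z)\psi_z+\tfrac{\sigma^2}{2}\psi_z^2\bigr).
\end{equation}
Both equations can explode for real arguments. Our first result says that they cannot explode for any other.

\begin{Theorem}[Analytic continuation]\label{thm:pick}
Let $t>0$ and $\rho\in[-1,1]$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:V} has a global solution for every $u\in\C\setminus(-\infty,0)$, and $u\mapsto V_u(t)$ is a complete Bernstein function.
\item[(b)] Equation \eqref{eq:psi} has a global solution for every $z\in\C\setminus\R$. The function $z\mapsto\E[(S_t/S_0)^z]$ extends holomorphically, without zeros, to $\C\setminus((-\infty,0]\cup[1,\infty))$.
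\end{enumerate}
\end{Theorem}

Part (a) means that the L\'evy density of $X_t$ is completely monotone. This will let us pass from Laplace transforms to pointwise estimates of densities. Part (b) has the same proof. For the classical Heston model it can be obtained from the explicit formula \cite{BFU}. In the rough model, analyticity in a cone is the assumption behind the contour deformations used for pricing in \cite{BIL}, where it is left unproved.

\subsection{The law near zero}

For $z>\alpha-1$, the Riemann--Liouville derivative of order $\alpha$ maps $t^{z-\alpha}$ to $\Phi(z)t^{z-2\alpha}$, where
\[
 \Phi(z)=\frac{\Gamma(1-\alpha+z)}{\Gamma(1-2\alpha+z)}
 =\Phi(0)+\frac{\alpha}{\Gamma(1-\alpha)}\int_0^1\frac{1-r^z}{r^{\alpha}(1-r)^{1+\alpha}}\dd r .
\]
The second expression is Marchaud's formula. It shows that $\Phi$ is increasing and strictly concave, and tends to $-\infty$ at $\alpha-1$. Since $\Phi(0)<0$, there is a unique $\gamma\in(0,1-\alpha)$ with $\Phi(-\gamma)=2\Phi(0)$. Concavity gives $\Phi(\gamma)<0=\Phi(2H)$, so that $\gamma<2H$. We call $\theta=\gamma/(2H)\in(0,1)$ the \emph{boundary exponent}. It satisfies
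\begin{equation}\label{eq:theta}
 \frac{\Gamma(\frac12-H-2H\theta)}{\Gamma(-2H-2H\theta)}=2\,\frac{\Gamma(\frac12-H)}{\Gamma(-2H)} .
\end{equation}

\begin{Theorem}[Law near zero]\label{thm:law}
There is a continuous increasing function $m:(0,\infty)\to(0,\infty)$, depending only on $K$ and regularly varying at zero with index $\theta$, such that the following holds. For every $t>0$, the law of $X_t$ consists of an atom at zero and a positive real analytic density $p_t$ on $(0,\infty)$, and
\[
 p_t(x)\sim c_t\,\frac{m(x)}{x},\qquad x\searrow0,
\]
for some $c_t\in(0,\infty)$. For the fractional kernel one can take $m(x)=x^\theta$.
\end{Theorem}

In particular, the density is unbounded at zero however large $b/\sigma^2$ may be. The number $\gamma$ is implicit in \cite{Neuman}: the supersolution used there gives the estimate quoted above for every $\eta<\gamma$. Table \ref{tab} lists some numerical values.

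\begin{table}[ht]
\centering
\begin{tabular}{@{}lccccc@{}}
\toprule
$H$ & 0.05 & 0.1 & 0.2 & 0.3 & 0.4\\
\midrule
boundary exponent $\theta$ & 0.76 & 0.59 & 0.34 & 0.19 & 0.08\\
excursion exponent $1-\gamma$ & 0.92 & 0.88 & 0.86 & 0.89 & 0.94\\
critical power $(1-\theta)/2$ of the risk premium & 0.12 & 0.21 & 0.33 & 0.41 & 0.46\\
\bottomrule
\end{tabular}
\caption{Rounded values obtained from \eqref{eq:theta}.}\label{tab}
\end{table}

\subsection{The sample paths near zero}

Let $\cZ=\{t>0:X_t=0\}$, and write $|\cdot|$ for Lebesgue measure. For a Borel function $f\ge0$ on $(0,\infty)$, set
\[
 A^f_t=\int_0^tf(X_s)\one_{\{X_s>0\}}\dd s,\qquad \|f\|_m=\int_0^\infty f(x)\,\frac{m(x)}{x}\dd x .
\]
For an interval $I$ and $p>0$, let $\Sigma_p(I)=\sum_e|e|^p$, where $e$ runs over the connected components of $I\setminus\cZ$.

\begin{Theorem}[Local time and zero set]\label{thm:paths}
There is an adapted nondecreasing process $A$, locally H\"older continuous of every order below $1-\gamma$, such that $A^{f_n}_t\to A_t$ in $L^2$ whenever $\|f_n\|_m=1$ and $f_n$ vanishes outside $(0,\varepsilon_n]$ with $\varepsilon_n\to0$. Almost surely, the following holds for all intervals $I=(s,t)$ with $0<s<t<\infty$.
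\begin{enumerate}
\item[(a)] The three statements $\cZ\cap I\ne\emptyset$, $|\cZ\cap I|>0$ and $A_t>A_s$ are equivalent.
\item[(b)] If $p>1-\gamma$, then $\Sigma_p(I)<\infty$. If $p<1-\gamma$ and $\cZ\cap I\neq\emptyset$, then $\Sigma_p(I)=\infty$.
\end{enumerate}
\end{Theorem}

Taking normalised indicator functions for $f_n$, we obtain
\begin{equation}\label{eq:occ}
 A_t=\lim_{\varepsilon\searrow0}\frac{\theta}{m(\varepsilon)}\,\bigl|\{s\le t:0<X_s\le\varepsilon\}\bigr| .
\end{equation}
Hence $A$ would be constant on any interval contained in $\cZ$, and by (a) there is no such interval. The process thus spends a positive amount of time at zero in every neighbourhood of every zero, but never rests there.

\begin{Theorem}[Zero-one law]\label{thm:01}
Let $f\ge0$ be Borel and locally integrable on $(0,\infty)$. If $\int_0^1f(x)m(x)x^{-1}\dd x<\infty$, then almost surely $A^f_t<\infty$ for all $t$. Otherwise, almost surely $\int_If(X_s)\one_{\{X_s>0\}}\dd s=\infty$ for every open interval $I\subset(0,\infty)$ that meets $\cZ$.
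\end{Theorem}

No monotonicity or regularity of $f$ is required.

\subsection{Equivalent martingale measures in the Volterra Heston model}

Let $B^\perp$ be an $(\F_t)$-Brownian motion independent of $B$. Let $|\rho|<1$ and $W=\rho B+\sqrt{1-\rho^2}B^\perp$. Under the real-world measure $\P$, suppose that the discounted price follows
\[
 \frac{\mathrm{d}S_t}{S_t}=\mu(X_t)\dd t+\sqrt{X_t}\dd W_t ,
\]
where the risk premium $\mu:\R_+\to\R$ is Borel and locally bounded. By \cite[Proposition 1.8]{FGW}, there is no equivalent local martingale measure if $\mu$ is a nonzero constant. That paper proposes premia for which $\mu(x)/\sqrt x$ extends continuously to zero. The exact condition is as follows. Call a Borel function $\varphi:\R_+\to\R$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \varphi(0)=0\qquad\text{and}\qquad\int_0^1\varphi(x)^2\,\frac{m(x)}{x^2}\dd x<\infty .
\end{equation}

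\begin{Theorem}[Martingale measures]\label{thm:emm}
Let $T>0$, and let $g:\R_+\to\R$ be Borel with $|g(x)|\le C(1+x)$.
\begin{enumerate}
\item[(a)] An equivalent local martingale measure for $S$ on $\F_T$ exists if and only if $\mu$ is admissible.
\item[(b)] There is a measure $\Q\sim\P$ on $\F_T$ under which $X$ solves \eqref{eq:X} with the drift $b+\beta x+g(x)$ if and only if $g$ is admissible.
\end{enumerate}
If both functions are admissible, one measure has both properties.
\end{Theorem}

In the rough Heston model, the premium $\mu(x)=cx^p$ with $c\ne0$ and $p>0$ therefore admits an equivalent local martingale measure exactly when $p>(1-\theta)/2$. For $H=0.1$ this threshold is about $0.21$.

\subsection{Boundary behaviour of the limit distribution}

If $\beta<L(\infty)$, then $X_t$ converges in law as $t\to\infty$. The limit $\pi_{x_0}$ has the Laplace transform
\begin{equation}\label{eq:limit}
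 \int_{\R_+}e^{-ux}\,\pi_{x_0}(\mathrm{d}x)=\exp\Bigl(-a(\infty)\int_0^\infty V_u(t)\dd t\Bigr),
\end{equation}
see \cite{FJ} and \cite[Section 4.3]{FGW}.

\begin{Theorem}[Limit distribution]\label{thm:limit}
If $\beta<L(\infty)$ and $a(\infty)>0$, then the conclusion of Theorem \ref{thm:law} holds for $\pi_{x_0}$, with the same function $m$.
\end{Theorem}

\subsection{Structure of the work}

Section 2 proves Theorem \ref{thm:pick}. In Section 3 we find the rate at which $V_u$ approaches the maximal solution. The remaining theorems are proved in Section 4. The appendix collects the facts about the kernel and the generalised fractional derivative $D_L$ that are used throughout.

In the proofs, $T\ge1$ is a fixed but arbitrary horizon, and functions of time are considered on $(0,T]$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $T$ and on the model, but never on $u$. We write $\Pi=-L'$ and let $E_\lambda$ be the solution of $E_\lambda=K+\lambda K*E_\lambda$. We also set
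\[
 \xi(t)=2H\,\Gamma(\alpha)^2\int_0^tK(s)^2\dd s\sim t^{2H}\ell(t)^2,\qquad t\searrow0 .
\]
This is the natural size of $X$ at distance $t$ from a zero.

\section{Analytic continuation for the Volterra Riccati equation}

Let $\HH=\{w\in\C:\Im w>0\}$. The proof is based on the function
\[
 \Psi(w)=\frac{|w|^2}{\Im w}=-\frac1{\Im(1/w)},\qquad w\in\HH .
\]
It is convex and positively homogeneous, and $\Psi(w)\ge|w|$. Its differential at $w$ is the real-linear map $\Psi'_w(y)=-\Psi(w)^2\Im(y/w^2)$. By convexity and homogeneity,
\begin{equation}\label{eq:tangent}
 \Psi'_w(y)\le\Psi(y)\quad(y\in\HH),\qquad\Psi'_w(w)=\Psi(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pick}]
Both equations have the form $w=uK+K*F(w)$. In case (a), $w=V_u$ and $F(w)=\beta w-\sigma^2w^2/2$. In case (b), $u=0$, $w=\psi_z/z$ and
\[
 F(w)=\tfrac12(z-1)+(\beta+\rho\sigma z)w+\tfrac12\sigma^2zw^2 .
\]

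\textit{Step 1. Local theory.} We work in the Banach space of continuous functions $w:(0,T]\to\C$ with $\sup|w|/K<\infty$. Since $K*K^2\lesssim\xi K$, the contraction principle gives a unique solution on a short interval. It can be continued as long as it does not blow up. If it exists on $(0,T]$, then the linearisation $\chi\mapsto\chi-K*(F'(w)\chi)$ is invertible, see Appendix \ref{app:rv}. By the implicit function theorem, the solution then depends holomorphically on $u$, respectively $z$.

By complex conjugation, it suffices to exclude blow-up for $u\in\HH$, respectively $z\in\HH$. As $t\searrow0$, we have $w(t)\sim uK(t)$ in case (a) and $w(t)\sim\frac12(z-1)\int_0^tK$ in case (b).

\textit{Step 2. A Lyapunov inequality.} We claim that there are $c_0\ge0$ and $c_1\in\R$ with
\begin{equation}\label{eq:lyap}
 \Psi'_w(F(w))\le c_0+c_1\Psi(w),\qquad w\in\HH .
\end{equation}
In case (a) the left-hand side equals $\beta\Psi(w)$. In case (b) we write
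\[
 \frac{F(w)}{w^2}=\frac{z-1}2\Bigl(\frac1w+\rho\sigma\Bigr)^2+\frac{\beta+\rho\sigma}{w}+\frac{\sigma^2}2\bigl((1-\rho^2)z+\rho^2\bigr).
\]
Minimising over $\Re y$ shows that $\Im(vy^2)\ge-\Psi(v)(\Im y)^2$ for $v\in\HH$ and $y\in\C$. This gives \eqref{eq:lyap} with $c_0=\Psi(z-1)/2$ and $c_1=\beta+\rho\sigma$.

\textit{Step 3. The a priori bound.} Let $Y(t)=CE_{c_1}(t)+c_0\int_0^tE_{c_1}$, so that $D_LY=c_0+c_1Y$. Take $C>\Psi(u)$ in case (a) and $C>0$ in case (b). By Step 1, we have $w\in\HH$ and $\Psi(w)<Y$ for small times. Suppose that this fails for the first time at a point $t$ of the interval of existence.

If $\Im w(t)=0$, then $|w|^2\le Y\Im w$ forces $w(t)=0$. Lemma \ref{lem:restart}(b) applied to $\Im w$ gives $\Im F(0)<0$, which is false. Hence $w(t)\in\HH$ and $\Psi(w(t))=Y(t)$. By \eqref{eq:tangent}, the function $\chi(s)=Y(s)-\Psi'_{w(t)}(w(s))$ is positive on $(0,t)$ and vanishes at $t$. Lemma \ref{lem:restart}(b) gives
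\[
 0>D_L\chi(t)=c_0+c_1\Psi(w(t))-\Psi'_{w(t)}(F(w(t))),
\]
which contradicts \eqref{eq:lyap}. Thus $w$ stays in $\HH$ and $|w|\le Y$, so the solution is global.

\textit{Step 4. Conclusion.} For $u\ge0$ we have $0\le V_u\le uE_\beta$. So $u\mapsto V_u(t)$ is holomorphic on $\C\setminus(-\infty,0]$, preserves $\HH$, is nonnegative on $(0,\infty)$ and vanishes at $0+$. Such a function is a complete Bernstein function \cite[Theorem 6.2]{SSV}. In case (b), $\exp((a*\psi_z)(t))$ is holomorphic off the real axis and agrees with $\E[(S_t/S_0)^z]$ in the strip $0<\Re z<1$, where the latter is holomorphic.
\end{proof}

\section{Sharp bounds on the Volterra Riccati equation}

In this section and in Sections \ref{sec:finite}--\ref{sec:zero} we assume $\sigma^2=2$. This is achieved by replacing $X$ with $2X/\sigma^2$.

\subsection{The maximal solution}

Let $V_\infty=\sup_{u\ge0}V_u$, $C_\alpha=-\Phi(0)$ and $\ell_\alpha(t)=t^\alpha\ell(t)$. A superscript $\circ$ refers to the fractional kernel with $\beta=0$. We use the following facts from \cite[Theorem 3.2]{FGW} and its proof:
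\begin{equation}\label{eq:FGW}
 \limsup_{t\searrow0}\ell_\alpha(t)V_\infty(t)\le C_\alpha,\qquad
 V^\circ_\infty(t)=C_\alpha t^{-\alpha},\qquad
 V^\circ_u(t)=t^{-\alpha}V^\circ_{ut^{2H}}(1).
\end{equation}
The class $\cS$ in the next lemma is the domain of $D_L$, see Appendix \ref{app:DL}.

\begin{Lemma}[Harnack inequality]\label{lem:harnack}
Let $0\le\chi\in\cS$ satisfy $D_L\chi=-q\chi$ with $q\ge-\beta$, and let $I(t)=\int_0^t\chi$. Then $t\chi(t)\lesssim I(t/2)$. If also $q\le C_0L$, then $t\chi(t)\asymp I(t/2)\asymp I(t)$. The constants depend on $\chi$ and $q$ only through $C_0$.
\end{Lemma}

\begin{proof}
Let $s\in[t/4,t/2]$ and $r<s$. Splitting the integral at $3t/4$ gives
\[
 \int_s^tK(t-v)\Pi(v-r)\dd v\lesssim K(t)L(s-r)+tK(t)\Pi(t)\lesssim K(t)L(s-r).
\]
Lemma \ref{lem:restart}(a) with $\lambda=\beta$ therefore gives $\chi(t)\lesssim K(t)(L*\chi)(s)$. Integration over $s$ yields $t\chi(t)\lesssim tK(t)L(t)I(t/2)\lesssim I(t/2)$. In particular, $I(t)\lesssim I(t/2)$.

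For the lower bound, take $s=t/2$ and $\lambda=-C_0L(s)$ in the same lemma. This gives $\chi(t)\ge\Pi(t)I(s)\int_0^sE_\lambda$. Integrating the identity $(L-\lambda)*E_\lambda=1$ over $(0,s)$, we find $s\le\int_0^s(L-\lambda)\int_0^sE_\lambda$. Hence $\int_0^sE_\lambda\gtrsim1/L(t)$, and the claim follows.
\end{proof}

Starting from \eqref{eq:FGW}, finitely many applications of the first inequality to $V_u$ show that $V_\infty\lesssim L$ on $(0,T]$. Letting $u\to\infty$ in Lemma \ref{lem:restart}(a) shows that $V_\infty$ is continuous. The same limit in the integrated form of $D_LV_u=\beta V_u-V_u^2$ shows that $V_\infty$ belongs to $\cS$ and solves this equation.

Thus $u\mapsto V_u(t)$ is a bounded complete Bernstein function. It is not constant, since its derivative at zero is $E_\beta(t)>0$. Hence
\begin{equation}\label{eq:nu}
 U_u(t):=V_\infty(t)-V_u(t)=\int_0^\infty e^{-ux}\nu_t(x)\dd x,\qquad u\ge0,
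\end{equation}
with a completely monotone function $\nu_t>0$. By Laplace inversion, $\nu_t(x)$ is jointly measurable. Moreover,
\begin{equation}\label{eq:U}
 D_LU_u=-q_uU_u,\qquad q_u=V_\infty+V_u-\beta,
\end{equation}
so Lemma \ref{lem:harnack} applies to $U_u$, uniformly in $u$. Our main object is the logarithmic derivative
\[
 \vartheta_u(t)=-u\,\partial_u\log U_u(t)=\frac{u\,\partial_uV_u(t)}{U_u(t)},\qquad u>0 .
\]
Since $uU_u(t)=\int_0^\infty e^{-y}\nu_t(y/u)\dd y$ is nondecreasing in $u$, we have $0<\vartheta_u\le1$.

\begin{Lemma}[Scaling limit]\label{lem:scaling}
As $h\searrow0$, locally uniformly in $v\in(0,\infty)$,
\[
 \ell_\alpha(h)V_{v/\xi(h)}(h)\to V^\circ_v(1),\qquad\ell_\alpha(h)V_\infty(h)\to C_\alpha,\qquad\vartheta_{v/\xi(h)}(h)\to\vartheta^\circ_v(1).
\]
In particular, $V_{1/\xi(t)}(t)\asymp U_{1/\xi(t)}(t)\asymp V_\infty(t)\asymp L(t)$.
\end{Lemma}

\begin{proof}
For $r\in(0,1]$, let $K_h(r)=hK(hr)/\ell_\alpha(h)$ and $V^h(r)=\ell_\alpha(h)V_{v/\xi(h)}(hr)$. Then
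\[
 V^h=v_hK_h+K_h*\bigl(\beta\ell_\alpha(h)V^h-(V^h)^2\bigr),\qquad v_h=\frac{v\,\ell_\alpha(h)^2}{h\xi(h)}\to v .
\]
We have $K_h\to K^\circ$ pointwise, and $0\le V^h(r)\lesssim vK_h(r)\lesssim vr^{\alpha-1-H/2}$ by Potter's bounds. Along any sequence $h\to0$, Fatou's lemma shows that $\Delta=\limsup|V^h-V_v^\circ|$ satisfies $\Delta\lesssim vK^\circ$ and $\Delta\lesssim vK^\circ*(K^\circ\Delta)$. The operator on the right has spectral radius zero, so $\Delta=0$.

This proves the first limit. By concavity in $v$, it holds locally uniformly and may be differentiated in $v$. Letting $v\to\infty$ gives $\liminf\ell_\alpha(h)V_\infty(h)\ge C_\alpha$. Together with \eqref{eq:FGW}, this proves the second limit and hence the third. The last assertion follows since all functions involved are positive and continuous.
\end{proof}

\subsection{Decay of oscillation}

Lemma \ref{lem:scaling} describes $\vartheta_u(t)$ only when $u\xi(t)$ is of order one. We have to carry this information to fixed $t$, across an unbounded number of scales and without self-similarity. For this we adapt Silvestre's scheme for H\"older estimates of nonlocal equations \cite{Sil}.

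Fix $u>0$ and write $U=U_u$ and $I(t)=\int_0^tU$. Lemma \ref{lem:harnack} gives a constant $c_*>0$ with $tI'(t)\ge c_*I(t)$, so that
\begin{equation}\label{eq:Idecay}
 I(r)\le(r/t)^{c_*}I(t),\qquad r\le t .
\end{equation}
For $g$ with $gU\in\cS$, define $\cA g=D_L(gU)+q_ugU$. Then $\cA1=0$. Differentiating \eqref{eq:V} in $u$ shows that $D_L(\vartheta_uU)=(\beta-2V_u)\vartheta_uU$. Together with Lemma \ref{lem:restart}(c), this gives
\begin{equation}\label{eq:A}
 \cA\vartheta_u=\vartheta_uU^2\in[0,U^2],\qquad
 \cA\phi(t)=\int_0^t\Pi(t-r)(\phi(t)-\phi(r))U(r)\dd r
\end{equation}
for every $\phi\in C^1((0,T])$ such that $\phi U$ is integrable.

\begin{Lemma}[Growth lemma]\label{lem:growth}
There is $\delta\in(0,1)$, independent of $u$, with the following property. Let $s\le T/4$ and $gU\in\cS$. Suppose that $g\ge0$ and $\cA g\ge0$ on $[s,T]$, that $g\ge\frac12$ on at least half of $[s,2s]$, and that $\int_0^sg^-U\le\delta I(s)$. Then $g\ge\delta$ on $[4s,T]$.
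\end{Lemma}

\begin{proof}
Choose a smooth nonincreasing $\phi$ with $\phi=1$ on $(0,2s]$, $\phi=0$ on $[4s,\infty)$ and $|\phi'|\le1/s$. We claim that $|\cA\phi(t)|\lesssim\Pi(t)I(s)$ for $t\ge2s$. For $t\ge8s$, the integral in \eqref{eq:A} is at most $\Pi(t/2)I(4s)$ in absolute value. For $t\le8s$, we use $|\phi(t)-\phi(r)|\le(t-r)/s$ and split at $t/2$, which gives the bound $C(\Pi(t)I(t)+L(t)U(t))$. In both cases Lemma \ref{lem:harnack} proves the claim.

Suppose that the minimum $y$ of $g+\delta\phi$ over $[s,T]$ is less than $\delta$. It is then attained at some $t>2s$. The function $\chi=(g+\delta\phi-y)U$ is nonnegative on $[s,T]$, vanishes at $t$, and is at least $gU$ on $(0,2s]$. On the one hand,
\[
 D_L\chi(t)=\cA g(t)+\delta\cA\phi(t)\ge-C\delta\,\Pi(t)I(s).
\]
On the other hand, Lemmas \ref{lem:restart}(b) and \ref{lem:harnack} give
\[
 D_L\chi(t)\le-\Pi(t)\int_s^{2s}gU+\Pi(t/2)\int_0^sg^-U\le(-c+C\delta)\Pi(t)I(s).
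\]
For small $\delta$ this is a contradiction. Hence $g+\delta\phi\ge\delta$ on $[s,T]$.
\end{proof}

\begin{Proposition}\label{prop:osc}
There is $\varepsilon>0$ such that
\[
 |\vartheta_u(t)-\vartheta_u(t')|\lesssim(u\xi(t))^{-\varepsilon},\qquad u>0,\quad0<t\le t'\le T .
\]
\end{Proposition}

\begin{proof}
Since $0<\vartheta_u\le1$, we may assume that $u\ge u_0$ for a large constant $u_0$, and that $t\ge t_u$, where $\xi(t_u)=1/u$.

\textit{Step 1. A subsolution.} By Lemma \ref{lem:scaling}, $\vartheta_u\ge c$ on $[t_u/4,t_u/2]$. Lemma \ref{lem:growth} applied to $\vartheta_u/(2c)$ gives $\vartheta_u\ge2c\delta$ on $[t_u,T]$. We integrate this bound against $\mathrm{d}u/u$, starting from $\max\{u_0,1/\xi(t)\}$. With Potter's bounds we obtain, for some $\varepsilon_0\in(0,c_*)$,
\[
 U_u(t)\lesssim L(t)(u\xi(t))^{-2c\delta}\lesssim L(t)\zeta(t),\qquad\zeta(t):=(t_u/t)^{\varepsilon_0},\quad t\in[t_u,T].
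\]
By \eqref{eq:Idecay}, $\zeta U$ is integrable. By \eqref{eq:A} and Lemma \ref{lem:harnack},
\[
 -\cA\zeta(t)\gtrsim\zeta(t)\Pi(t)I(t/2)\gtrsim\zeta(t)L(t)U(t)\gtrsim U(t)^2,\qquad t\in[t_u,T].
\]
Hence $\cA(\vartheta_u+C_1\zeta)\le0$ on $[t_u,T]$ for a constant $C_1$.

\textit{Step 2. Iteration.} Choose $\lambda<1$ so close to $1$, and $C_2\ge1$ so large, that $\lambda\ge\max\{4^{-\varepsilon_0},1-\delta/2\}$, $C_1/C_2\le\delta/2$ and
\begin{equation}\label{eq:choice}
 \sum_{i\ge1}\Bigl(\lambda^{-i}-1+\frac{C_1}{C_2}4^{\varepsilon_0i}\Bigr)4^{-c_*(i-1)}\le\delta .
\end{equation}
Let $s_k=4^kt_u$. For all integers $k$ with $s_k\le T$, we construct nested intervals $[y_k,z_k]$ of length $\omega_k=C_2\lambda^k$ that contain $\vartheta_u([s_k,T])$. For $k\le0$ take $[0,\omega_k]$. Suppose that the intervals are given up to some $k\ge0$ with $s_{k+1}\le T$, and set
\[
 g_1=\frac{\vartheta_u-y_k}{\omega_k},\qquad g_2=\frac{z_k-\vartheta_u+C_1(\zeta(s_k)-\zeta)}{\omega_k}.
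\]
On $[s_k,T]$ both functions are nonnegative, $\cA g_1\ge0$, $\cA g_2\ge0$ and $g_1+g_2\ge1$. So one of them, say $g$, is at least $\frac12$ on half of $[s_k,2s_k]$. Since the intervals are nested, $g^-$ is bounded on $[s_{k-i},s_{k-i+1}]$ by the bracket in \eqref{eq:choice}. By \eqref{eq:Idecay}, $\int_0^{s_k}g^-U\le\delta I(s_k)$.

Lemma \ref{lem:growth} now gives $g\ge\delta$ on $[s_{k+1},T]$. If $g=g_1$, then $\vartheta_u\ge y_k+\delta\omega_k$ there. If $g=g_2$, then $\vartheta_u\le z_k-\delta\omega_k/2$ there. In both cases the next interval can be chosen.

It follows that the oscillation of $\vartheta_u$ on $[t,T]$ is at most $C(t_u/t)^\varepsilon$, where $4^{-\varepsilon}=\lambda$. Finally, $t_u/t\le1/(u\xi(t))$ because $\xi$ is concave.
\end{proof}

\subsection{The ratio limit theorem}

Define
\begin{equation}\label{eq:m}
 m(x)=U_{1/x}(1),\qquad x>0 .
\end{equation}
This function is increasing, and $m(x)/x$ is nonincreasing. We prove all theorems with this choice of $m$. At the end of Section \ref{sec:emm} we show that near zero it depends on $\beta$ only through a constant factor.

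\begin{Theorem}\label{thm:ratio}
The function $m$ is regularly varying at zero with index $\theta$, and $m^\circ(x)\sim cx^\theta$. The limit $w(t)=\lim_{x\searrow0}U_{1/x}(t)/m(x)$ exists for every $t>0$, and
\[
 w(t)\asymp\frac{L(t)}{m(\xi(t))},\qquad U_{1/x}(t)\lesssim m(x)w(t),\qquad x>0,\quad t\le T .
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:osc},
\[
 \Bigl|u\,\partial_u\log\frac{U_u(t)}{U_u(1)}\Bigr|=|\vartheta_u(t)-\vartheta_u(1)|\lesssim(u\xi(t))^{-\varepsilon}.
\]
The integral of the right-hand side against $\mathrm{d}u/u$ over $[1/\xi(t),\infty)$ is bounded. Hence $w(t)$ exists and is positive, and $U_{1/x}(t)\asymp m(x)w(t)$ for $x\le\xi(t)$. Taking $x=\xi(t)$ and using Lemma \ref{lem:scaling} gives the estimate for $w$. For $x>\xi(t)$ we have $U_{1/x}(t)\lesssim L(t)\lesssim m(x)w(t)$.

Consider next the fractional kernel with $\beta=0$. By \eqref{eq:FGW}, $\vartheta^\circ_u(t)=\vartheta^\circ_{ut^{2H}}(1)$. Proposition \ref{prop:osc} therefore shows that $\vartheta^\circ_v(1)=\theta'+O(v^{-\varepsilon})$ as $v\to\infty$, for some $\theta'\ge0$. Hence $m^\circ(x)\sim cx^{\theta'}$ and $w^\circ(t)=t^{-\alpha-2H\theta'}$. By Lemma \ref{lem:harnack} and Fatou's lemma, $w^\circ$ is integrable at zero, so $2H\theta'<1-\alpha$. Dominated convergence in the integrated form of \eqref{eq:U} gives $D_Lw^\circ=-2C_\alpha t^{-\alpha}w^\circ$. This says that $\Phi(-2H\theta')=2\Phi(0)$, so $\theta'=\theta$.

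In the general case, fix $v>0$ and, for large $u$, define $h$ by $\xi(h)=v/u$. Proposition \ref{prop:osc} and Lemma \ref{lem:scaling} give
\[
 \limsup_{u\to\infty}|\vartheta_u(1)-\vartheta^\circ_v(1)|\lesssim v^{-\varepsilon}.
\]
Letting $v\to\infty$, we obtain $xm'(x)/m(x)=\vartheta_{1/x}(1)\to\theta$ as $x\searrow0$.
\end{proof}

Thus $w$ is comparable to a regularly varying function of index $-\alpha-\gamma>-1$. Since $\nu_t$ is nonincreasing, $x\nu_t(x)\le eU_{1/x}(t)$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}, applied to \eqref{eq:nu}, now give
\begin{equation}\label{eq:nuasym}
 x\nu_t(x)\lesssim\min\{L(t),m(x)w(t)\},\qquad\lim_{x\searrow0}\frac{x\nu_t(x)}{m(x)}=\frac{w(t)}{\Gamma(\theta)} .
\end{equation}

\section{Boundary behaviour}

\subsection{Case of finite time}\label{sec:finite}

The past of $X$ acts on its future through the function
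\[
 a_s(v)=a(s+v)+\int_0^s\Pi(s+v-r)X_r\dd r,\qquad v>0 .
\]
We call a positive, nonincreasing and integrable function on $(0,T]$ an \emph{input}. Each $a_s$ is an input. Our estimates will be uniform over all inputs, and this replaces the Markov property. For an input $j$ and $h\le T$, let $\pi_{j,h}$ be the law on $\R_+$ with Laplace transform $\exp(-(j*V_u)(h))$. The next lemma is known in several forms, see \cite{ALP,ER18} and \cite[Section 2.1]{Neuman}.

\begin{Lemma}\label{lem:cond}
For every bounded stopping time $\tau$, the conditional law of $X_{\tau+h}$ given $\F_\tau$ is $\pi_{a_\tau,h}$.
\end{Lemma}

\begin{proof}
Let $M=\sigma\int_0^\cdot\sqrt X\dd B$. Convolving \eqref{eq:X} with $L$ gives
\begin{equation}\label{eq:LX}
 (L*X)(t)=\int_0^t(a(r)+\beta X_r)\dd r+M_t .
\end{equation}
By \eqref{eq:shift}, the process $X_{s+\cdot}$ satisfies the same identity with $a_s$ and $M_{s+\cdot}-M_s$. Hence $X_{s+\cdot}=K*(a_s+\beta X_{s+\cdot})+K*\mathrm{d}M_{s+\cdot}$. If $G=uK+K*f$ with $f$ integrable, the stochastic Fubini theorem gives, for $s<t$,
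\begin{equation}\label{eq:dual}
 uX_t+\int_s^tf(t-r)X_r\dd r=(G*a_s)(t-s)+\int_s^tG(t-r)(\beta X_r\dd r+\mathrm{d}M_r).
\end{equation}
For $G=V_u$ this becomes
\[
 uX_t=(V_u*a_s)(t-s)+\int_s^tV_u(t-r)\dd M_r+\int_s^tV_u(t-r)^2X_r\dd r .
\]
So $s\mapsto\exp(-(V_u*a_s)(t-s))$ is a constant multiple of a stochastic exponential, with terminal value $e^{-uX_t}$. It is bounded and therefore a martingale. This proves the claim for deterministic $\tau$, and hence for $\tau$ with finitely many values. The general case follows by approximation from above, since $s\mapsto(V_u*a_s)(h)$ is continuous.
\end{proof}

\begin{Proposition}\label{prop:density}
For an input $j$ and $h\le T$, let
\[
 N=L(h)\int_0^hj,\qquad\Lambda=(j*V_\infty)(h),\qquad\kappa(j,h)=\frac{e^{-\Lambda}(j*w)(h)}{\Gamma(\theta)} .
\]
Then $\pi_{j,h}=e^{-\Lambda}\delta_0+p_{j,h}(x)\dd x$, where $p_{j,h}$ is positive and real analytic on $(0,\infty)$. The following holds with constants independent of $j$ and $h$.
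\begin{enumerate}
\item[(a)] $\Lambda\asymp N$ and $Ne^{-CN}\lesssim m(\xi(h))\kappa(j,h)\lesssim1$.
\item[(b)] For each $R>0$, we have $xp_{j,h}(x)/m(x)\le C_R/\xi(h)$ for $x\le R$.
\item[(c)] As $x\searrow0$, we have $xp_{j,h}(x)/m(x)\to\kappa(j,h)$ and
\[
 \sup_j\int_0^T\Bigl|\frac{xp_{j,h}(x)}{m(x)}-\kappa(j,h)\Bigr|\dd h\longrightarrow0 .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $F=L$ or $F=w$. Then $F(r)\gtrsim F(h)$ for $r\le h$, $F(r)\lesssim F(h)$ for $r\in[h/2,h]$, and $\int_0^hF\lesssim hF(h)$. Also $j(h-r)\le\frac2h\int_0^hj$ for $r\le h/2$. Therefore $(j*F)(h)\asymp F(h)\int_0^hj$, which proves (a).

By \eqref{eq:nu}, $\pi_{j,h}$ is a compound Poisson law. Its L\'evy density $n(x)=\int_0^hj(h-r)\nu_r(x)\dd r$ is completely monotone and has mass $\Lambda$. Hence $p:=p_{j,h}=e^{-\Lambda}\sum_{k\ge1}n^{*k}/k!$ is positive. The function $n$ is holomorphic on $\Re z>0$, with $|n(z)|\le n(\Re z)$. Convolving along the segment $[0,z]$, we see that $n^{*k}$ is holomorphic there too, with $|n^{*k}(z)|\le(|z|/\Re z)^{k-1}n^{*k}(\Re z)$. Moreover, $n^{*k}(x)\le k\Lambda^{k-1}n(x/k)\le k^2\Lambda^k/x$. So the series converges locally uniformly, and $p$ is real analytic.

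(b) We use the standard identity for compound Poisson laws
\begin{equation}\label{eq:sizebias}
 xp(x)=e^{-\Lambda}xn(x)+\int_0^x(x-y)n(x-y)p(y)\dd y .
\end{equation}
By \eqref{eq:nuasym}, $xn(x)\lesssim N\min\{1,m(x)/m(\xi(h))\}$. For $r\le h$, concavity in $u$ and Lemma \ref{lem:scaling} give
\[
 V_{1/\xi(h)}(r)\ge\frac{\xi(r)}{\xi(h)}V_{1/\xi(r)}(r)\gtrsim\frac{K(r)}{\xi(h)}\gtrsim L(h).
\]
The exponential Markov inequality therefore yields $\pi_{j,h}([0,x])\le\exp(x/\xi(h)-cN)$. Inserting both bounds into \eqref{eq:sizebias}, we obtain
\begin{equation}\label{eq:pbound}
 xp(x)\lesssim N\min\Bigl\{1,\frac{m(x)}{m(\xi(h))}\Bigr\}\min\bigl\{1,e^{x/\xi(h)-cN}\bigr\}.
\end{equation}
The right-hand side is at most $Cm(x)/m(\xi(h))$ for $x\le\xi(h)$, and at most $Cx/\xi(h)$ for $x\ge\xi(h)$. Since $m(y)/y$ is bounded below on bounded sets, (b) follows.

(c) Let $\Delta_x(r)=|x\nu_r(x)/m(x)-w(r)/\Gamma(\theta)|$. By \eqref{eq:nuasym}, $\Delta_x\lesssim w$ and $\Delta_x\to0$ pointwise. After division by $m(x)$, the first term in \eqref{eq:sizebias} differs from $\kappa(j,h)$ by at most $e^{-\Lambda}(j*\Delta_x)(h)$, which tends to zero. Since $\Lambda\ge c\int_0^vj$ for all $v\le h$, we also have
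\[
 \int_0^Te^{-\Lambda}(j*\Delta_x)(h)\dd h\le\int_0^T\Delta_x(r)\dd r\int_0^Tj(v)e^{-c\int_0^vj}\dd v\le\frac1c\int_0^T\Delta_x(r)\dd r\longrightarrow0 .
\]
By \eqref{eq:pbound}, the second term in \eqref{eq:sizebias} divided by $m(x)$ is at most $CN^2e^{-cN}m(x)/m(\xi(h))^2$ for $x\le\xi(h)$. For fixed $h$, it thus tends to zero uniformly in $j$. By (b) it is dominated by $C/\xi(h)$, which is integrable because $2H<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Apply Proposition \ref{prop:density} with $j=a$ and $h=t$. The constant is $c_t=\kappa(a,t)$. The assertions on the choice of $m$ are proved at the end of Section \ref{sec:emm}.
\end{proof}

\subsection{Limit distribution}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\widetilde L=L-L(\infty)\ge0$. By \eqref{eq:U}, $(\widetilde L*U_u)'\le-(L(\infty)-\beta)U_u$, and hence
\[
 (L(\infty)-\beta)\int_T^\infty U_u(t)\dd t\le(\widetilde L*U_u)(T),\qquad u\ge0 .
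\]
For $u=0$ this shows that $V_\infty\in L^1(\R_+)$. After division by $m(1/u)$, the right-hand side tends to $(\widetilde L*w)(T)$ as $u\to\infty$. So $w\in L^1(\R_+)$ by Fatou's lemma. Since $\widetilde L(\infty)=0$, the Ces\`aro means of $\widetilde L*w$ tend to zero, and $(\widetilde L*w)(T)$ can be made arbitrarily small. It follows that $\int_0^\infty U_u\sim m(1/u)\int_0^\infty w$.

By \eqref{eq:limit}, $\pi_{x_0}$ is compound Poisson with the completely monotone L\'evy density $n=a(\infty)\int_0^\infty\nu_t\dd t$. As in \eqref{eq:nuasym}, $xn(x)/m(x)$ has a positive finite limit at zero. The integral in \eqref{eq:sizebias} is then $o(m(x))$, which gives the asymptotics. Positivity and analyticity follow as in Proposition \ref{prop:density}.
\end{proof}

\subsection{Local time and zero set}\label{sec:zero}

Write $N_h(t)=L(h)\int_0^ha_t$. Then $N_r(t)\asymp N_h(t)$ for $r\in[h/2,h]$. Lemma \ref{lem:cond} and Proposition \ref{prop:density} give
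\begin{equation}\label{eq:condatom}
 e^{-CN_h(\tau)}\le\P[X_{\tau+h}=0\mid\F_\tau]\le e^{-cN_h(\tau)}.
\end{equation}
Thus $N_h(t)$ measures how strongly the past pushes $X$ away from zero on the time scale $h$. The next lemma shows that $X$ cannot become small unless this push is bounded on average over the scales. It holds simultaneously at all times, including exceptional ones such as the first zero.

\begin{Lemma}\label{lem:memory}
There is a constant $C_*$ with the following property. For each $s\in(0,T)$, almost surely, for all sufficiently small $h$ and all $t\in[s,T]$ with $X_t\le\xi(h)$,
\[
 \frac1h\int_{t-h}^tX_r\dd r\le C_*\xi(h)\log\frac1h\qquad\text{and}\qquad\int_h^1N_r(t)\,\frac{\mathrm{d}r}{r}\le C_*\log\frac1h .
\]
\end{Lemma}

\begin{proof}
\textit{Step 1. A test function.} Fix $p$ with $\max\{\alpha,2-2\alpha\}<p<1$. Let $f_h(v)=L(h)^2(h/v)^p$ for $v\le h$, and $f_h(v)=L(v)^2$ for $h<v\le T$. Put
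\[
 u_h=\int_0^Tf_h\asymp hL(h)^2\asymp\frac1{\xi(h)},\qquad G_h=u_hK-K*f_h .
\]
Since $f_h$ is nonincreasing, $|G_h(v)|\lesssim u_hK(v)\asymp L(h)K(v)/K(h)$. For $v\ge2h$, cancellation gives the better bound
\[
 |G_h(v)|\lesssim\frac{K(v)}v\int_0^{v/2}rf_h(r)\dd r+K(v)\int_{v/2}^Tf_h+vK(v)f_h(v/2)\lesssim vK(v)L(v)^2\lesssim L(v).
\]
With Potter's bounds we conclude that, uniformly in $h\le1$,
\[
 2G_h^2\le C_1f_h,\qquad|G_h|\lesssim L,\qquad f_h(v)\gtrsim L(v)L(v\vee h).
\]

\textit{Step 2. A pathwise inequality.} The integral $Y=\int_0^tG_h(t-r)\dd M_r$ has quadratic variation at most $C_1(f_h*X)(t)$. By the exponential martingale inequality, $-Y\le\frac12(f_h*X)(t)+C_1y$ outside an event of probability at most $e^{-y}$. Outside this event, \eqref{eq:dual} with initial time $0$ gives
\begin{equation}\label{eq:pathwise}
 \tfrac12(f_h*X)(t)\le u_hX_t+C\bigl(L*(a+|\beta|X)\bigr)(t)+C_1y .
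\end{equation}
Take $q>1/H$ and $y=(q+1)\log(1/h)$. By the Borel--Cantelli lemma, \eqref{eq:pathwise} holds for all small dyadic $h$ and all $t$ in the grid $\{T-ih^q:i\ge0\}\cap[s,T]$.

For any $t\in[s,T]$, let $t'\ge t$ be the nearest grid point, and let $\omega$ be the modulus of continuity of $X$ on $[0,T]$. Then $X_{t'}\le X_t+\omega(h^q)$ and $(f_h*X)(t)\le(f_h*X)(t')+u_h\omega(h^q)$. Here $u_h\omega(h^q)\to0$ by H\"older continuity. The middle term in \eqref{eq:pathwise} is bounded on $[s,T]$. Rounding $h$ up to a dyadic number, we obtain for all small $h$ and all $t\in[s,T]$ with $X_t\le\xi(h)$ that
\begin{equation}\label{eq:logbound}
 \int_0^tL(v)L(v\vee h)X_{t-v}\dd v\le C\log\frac1h,
\end{equation}
where $C$ is deterministic.

\textit{Step 3. Conclusion.} Restricting \eqref{eq:logbound} to $v\le h$ gives the first claim. For the second, note that
\[
 N_r(t)\le a(s)\,rL(r)+L(r)\int_0^t\bigl(L(v)-L(v+r)\bigr)X_{t-v}\dd v .
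\]
The first term is integrable against $\mathrm{d}r/r$. Since $L(v)-L(v+r)\le\min\{L(v),r\Pi(v)\}$,
\[
 \int_h^1L(r)\bigl(L(v)-L(v+r)\bigr)\frac{\mathrm{d}r}r\lesssim L(v)L(v\vee h).
\]
So the second claim also follows from \eqref{eq:logbound}.
\end{proof}

We will use Khasminskii's moment bound, which follows by successive conditioning. If $\E[A^f_t-A^f_r\mid\F_r]\le y$ for a constant $y$ and all $r\in[s,t]$, then
\begin{equation}\label{eq:khas}
 \E[(A^f_t-A^f_s)^k\mid\F_s]\le k!\,y^{k-1}\,\E[A^f_t-A^f_s\mid\F_s],\qquad k\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
\textit{Step 1. Construction of $A$.} Let $f$ vanish outside $(0,\varepsilon]$ and satisfy $\|f\|_m=1$. By Lemma \ref{lem:cond} and Proposition \ref{prop:density}(c), there are deterministic numbers $\delta(\varepsilon)\to0$ with
\[
 \Bigl|\E[A^f_t-A^f_s\mid\F_s]-\int_0^{t-s}\kappa(a_s,r)\dd r\Bigr|\le\delta(\varepsilon),\qquad s\le t\le T .
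\]
By Proposition \ref{prop:density}(a), $\int_0^h\kappa(a_s,r)\dd r\lesssim h/m(\xi(h))$. Hence \eqref{eq:khas} bounds all moments of $A^f_T$. If $f'$ is a second such function and $\Delta=A^f-A^{f'}$, then
\[
 \E[\Delta_t^2]=2\,\E\int_0^t\E[\Delta_t-\Delta_s\mid\F_s]\dd\Delta_s\le4\delta(\varepsilon)\,\E[A^f_t+A^{f'}_t]\longrightarrow0 .
\]
So the limit $A_t$ exists and does not depend on the sequence $(f_n)$. For $J=A_{t+h}-A_t$ we obtain
\begin{equation}\label{eq:Amom}
 \E[J\mid\F_t]=\int_0^h\kappa(a_t,r)\dd r,\qquad\E[J^k\mid\F_t]\le k!\Bigl(\frac{Ch}{m(\xi(h))}\Bigr)^{k-1}\E[J\mid\F_t].
\end{equation}
The function $h/m(\xi(h))$ is regularly varying with index $1-\gamma$, so Kolmogorov's criterion gives the H\"older continuity. By monotonicity, $A^{f_n}\to A$ uniformly on $[0,T]$ in probability. In particular, $A$ is constant on every interval that does not meet $\cZ$.

In the remaining steps we fix a rational $s\in(0,T)$. There are only countably many null sets to discard.

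\textit{Step 2. If $I$ meets $\cZ$, then $|\cZ\cap I|>0$.} Let $\tau=\inf\{t\ge s:X_t=0\}\wedge T$ and $\Omega_h=\{|\cZ\cap[\tau,\tau+h]|>0\}$. By \eqref{eq:condatom},
\[
 \P[\Omega_h\mid\F_\tau]\ge\frac1h\int_{h/2}^h\P[X_{\tau+r}=0\mid\F_\tau]\dd r\ge\tfrac12e^{-CN_h(\tau)} .
\]
On $\{X_\tau=0\}$, Lemma \ref{lem:memory} shows that $\liminf_{h\searrow0}N_h(\tau)<\infty$, and the same holds along dyadic $h$. The events $\Omega_h$ decrease to an event $\Omega_0\in\F_{\tau+}=\F_\tau$. Hence $\one_{\Omega_0}=\lim_h\P[\Omega_h\mid\F_\tau]>0$ almost surely on $\{X_\tau=0\}$. Every open interval that meets $\cZ$ contains a zero of the form $\tau$, for suitable $s$ and $T$.

\textit{Step 3. If $|\cZ\cap I|>0$, then $A$ increases on $I$.} The Cauchy--Schwarz inequality, \eqref{eq:Amom} and Proposition \ref{prop:density}(a) give
\[
 \P[A_{t+h}>A_t\mid\F_t]\ge\frac{\E[J\mid\F_t]^2}{\E[J^2\mid\F_t]}\gtrsim N_h(t)e^{-CN_h(t)},\qquad t+h\le T .
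\]
Moreover, $N_h(t)\ge a(T)hL(h)$, and $a(T)>0$. Let $\tau=\inf\{t>s:A_t>A_s\}$ and $R>0$. For $t\in[s,T-h]$, we distinguish the cases $N_h(t)>R$ and $N_h(t)\le R$, and find
\[
 \P[t<\tau,\ X_{t+h}=0]\le e^{-cR}+\frac{C_R}{hL(h)}\,\P[t<\tau\le t+h].
\]
Since $\int\P[t<\tau\le t+h]\dd t\le h$, integration over $t$ yields
\[
 \E\bigl|\cZ\cap[s,\tau\wedge T]\bigr|\le h+Te^{-cR}+C_R/L(h).
\]
Letting $h\to0$ and then $R\to\infty$, we obtain $|\cZ\cap[s,\tau\wedge T]|=0$ almost surely. This completes the proof of (a).

\textit{Step 4. Convergence for $p>1-\gamma$.} We may assume $p<1$. Choose $H'<H$ with $1-p<2H'\theta$. All components $e$ of $(s,T)\setminus\cZ$, with at most one exception, end at a zero. If $e$ is short enough, Lemma \ref{lem:memory} with $h=|e|$ shows that $0<X\le|e|^{2H'}$ on at least half of $e$. Let $O_k=|\{t\le T:0<X_t\le2^{-2H'k}\}|$. For all large $k$ we then have
\[
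 \sum_{2^{-k-1}<|e|\le2^{-k}}|e|^p\lesssim2^{k(1-p)}O_k .
\]
Proposition \ref{prop:density}(b) gives $\E[O_k]\lesssim m(2^{-2H'k})$. So the right-hand side is almost surely summable in $k$.

\textit{Step 5. Divergence for $p<1-\gamma$.} Choose $\eta\in(0,1)$ with $(1-\eta)(1-p)>\gamma$. For $n\ge1$, consider the stopping time $\tau=\inf\{t>s:\Sigma_p((s,t))>n\}\wedge T$. By monotone convergence, $\Sigma_p((s,\tau))\le n$. Let $\mathcal G_h$ be the set of $t\in(s,\tau)$ such that
\[
 0<X_t\le\xi(h)\qquad\text{and}\qquad\min_{h\le r\le h^{1-\eta}}N_r(t)\le C_*/\eta .
\]
By Lemma \ref{lem:memory}, the first condition implies the second once $h$ is small. So \eqref{eq:occ} gives $\theta|\mathcal G_h|/m(\xi(h))\to A_\tau-A_s$ in probability.

The event $\{t\in\mathcal G_h\}$ belongs to $\F_t$. On this event, by \eqref{eq:condatom}, the conditional probability of a zero in $(t,t+h^{1-\eta}]$ is at least $e^{-CC_*/\eta}$. If there is such a zero, then $t$ lies within $h^{1-\eta}$ of the right end of its component $e$ of $(s,\tau)\setminus\cZ$. Therefore
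\[
 \E|\mathcal G_h|\le e^{CC_*/\eta}\,\E\sum_e\min\{|e|,h^{1-\eta}\}\le e^{CC_*/\eta}\,n\,h^{(1-\eta)(1-p)}=o\bigl(m(\xi(h))\bigr).
\]
Fatou's lemma gives $A_\tau=A_s$ almost surely. As $n$ is arbitrary, $\Sigma_p((s,t))<\infty$ implies $A_t=A_s$. By (a), this implies $\cZ\cap(s,t)=\emptyset$. Since $\Sigma_p(I)$ is monotone in $I$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:01}]
Suppose that the integral converges, and let $f_R=f\one_{(0,R]}$. Lemma \ref{lem:cond} and Proposition \ref{prop:density}(b) give
\begin{equation}\label{eq:krylov}
 \E\bigl[A^{f_R}_t-A^{f_R}_s\mid\F_s\bigr]\le C_R\|f_R\|_m\int_0^{t-s}\frac{\mathrm{d}r}{\xi(r)}<\infty,\qquad s\le t\le T .
\end{equation}
Since $X$ is bounded on $[0,T]$, we obtain $A^f_T<\infty$ almost surely.

If the integral diverges, choose $k_n$ so large that $g_n=(f\wedge k_n)\one_{(0,1/n]}$ satisfies $\|g_n\|_m\ge n$, and put $f_n=g_n/\|g_n\|_m$. Then $f\ge nf_n$. For rational $0<s<t$, the increments $A^{f_n}_t-A^{f_n}_s$ converge in probability to $A_t-A_s$. By Theorem \ref{thm:paths}(a), this limit is positive if $(s,t)$ meets $\cZ$.
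\end{proof}

\subsection{Equivalent martingale measures}\label{sec:emm}

We return to general $\sigma>0$ and $T>0$.

\begin{proof}[Proof of Theorem \ref{thm:emm}]
\textit{Step 1. Necessity.} In both cases there is a continuous $\P$-local martingale $Y$ with $\mathrm{d}\langle Y\rangle=cX\dd t$ such that $Y+\int_0^\cdot\varphi(X)\dd t$ is a local martingale under some $\Q\sim\P$. In (a), take $Y=\int\sqrt X\dd W$ and $\varphi=\mu$. In (b), take $Y=M$ and $\varphi=-g$, see \eqref{eq:LX}.

By Girsanov's theorem and the Kunita--Watanabe inequality, $\varphi(X)=\eta X$ holds $\mathrm{d}t\otimes\mathrm{d}\P$-almost everywhere, for a process $\eta$ with $\int_0^T\eta^2X\dd t<\infty$ almost surely. Since $|\cZ\cap(0,T)|>0$ with positive probability, $\varphi(0)=0$. Moreover, $A^f_T<\infty$ almost surely for $f(x)=\varphi(x)^2/x$. Theorem \ref{thm:01} now gives \eqref{eq:adm}.

\textit{Step 2. Changing the drift of $X$.} Let $g$ be admissible. Put $\eta=\one_{\{X>0\}}g(X)/(\sigma\sqrt X)$, and let $Z$ be the stochastic exponential of $\int\eta\dd B$. Then $\int_0^t\eta^2\le A^f_t+C\int_0^tX$, where $f$ vanishes outside $(0,1]$ and $\|f\|_m<\infty$. Splitting $[0,T]$ into short intervals and using \eqref{eq:khas} and \eqref{eq:krylov}, we see that $A^f_T$ has exponential moments of all orders.

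Let $\tau_n=\inf\{t:\int_0^tX\ge n\}\wedge T$. It follows that $Z_{\cdot\wedge\tau_n}$ is a square-integrable martingale. Under $\Q_n=Z_{\tau_n}\cdot\P$, the process $X$ has the drift $b+\beta X+g(X)\one_{[0,\tau_n]}$. The function $y_n(t)=\E^{\Q_n}[X_t]$ is bounded by the Cauchy--Schwarz inequality, and it satisfies $y_n\le x_0+CK*(1+y_n)$. By Gronwall's lemma it is bounded uniformly in $n$. Hence $\Q_n[\tau_n<T]\le C/n$, and $\E[Z_T]\ge\Q_n[\tau_n=T]\to1$. So $\Q=Z_T\cdot\P$ is a probability measure, and it has the property required in (b).

\textit{Step 3. Changing the drift of $S$.} We first check that $X$ is independent of $B^\perp$. For deterministic $\phi\in L^2(0,T)$, the change of measure by the stochastic exponential of $\int\phi\dd B^\perp$ leaves $B$ a Brownian motion. By uniqueness in law, it does not change the law of $X$. These exponentials are total in $L^2(\sigma(B^\perp_t:t\le T))$, which proves the independence.

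Now let $\mu$ be admissible too. Let $Z^\perp$ be the stochastic exponential of $\int\eta^\perp\dd B^\perp$, where
\[
 \eta^\perp=-\frac{\one_{\{X>0\}}\mu(X)/\sqrt X+\rho\eta}{\sqrt{1-\rho^2}} .
\]
By Theorem \ref{thm:01}, $\int_0^T(\eta^\perp)^2<\infty$ almost surely. Independence then gives $\E[Z^\perp_T\mid X]=1$. By \eqref{eq:LX}, $M$ and hence $Z$ are adapted to the filtration of $X$. So $\E[Z_TZ^\perp_T]=1$. Under $Z_TZ^\perp_T\cdot\P$, the process $X$ has the drift required in (b), and $S$ is a local martingale. The choice $g=0$ proves (a).
\end{proof}

\begin{proof}[The choice of $m$ in Theorem \ref{thm:law}]
Let $\sigma^2=2$, and write $m_\beta$ for the function \eqref{eq:m}. Theorem \ref{thm:emm}(b) with $g(x)=-\beta x$ shows that the laws of $X$ on $[0,1]$ with parameters $\beta$ and $0$ are equivalent. Hence \eqref{eq:occ} with $t=1$ converges in probability both for $m_\beta$ and for $m_0$. Both limits are positive and finite on the event $\{\cZ\cap(0,1)\ne\emptyset\}$, which has positive probability. So $m_\beta(x)/m_0(x)$ has a positive finite limit as $x\searrow0$.

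By regular variation, the rescaling that restores a general $\sigma$ also contributes only a constant factor. Our statements remain valid when $m$ is replaced by a function that is asymptotically proportional to it at zero. We may therefore take $m=m_0$, which depends only on $K$. For the fractional kernel, Theorem \ref{thm:ratio} allows us to take $m(x)=x^\theta$.
\end{proof}

\appendix

\section{Auxiliary results}

\subsection{Regular variation}\label{app:rv}

The resolvent $L$ is completely monotone and satisfies $L(t)\sim t^{-\alpha}/(\Gamma(1-\alpha)\ell(t))$ at zero, see \cite[Lemma A.4]{FGW}. In particular, $\Pi=-L'$ is positive and nonincreasing. Karamata's theorem and the monotone density theorem \cite{BGT} give, on $(0,T]$,
\begin{gather*}
 tK(t)L(t)\asymp1,\qquad t\Pi(t)\asymp L(t),\qquad t|K'(t)|\asymp K(t),\qquad\xi(t)\asymp K(t)/L(t),\\
 \int_0^tK\asymp tK(t),\qquad\int_0^tL\asymp tL(t),\qquad(K*K^2)(t)\lesssim\xi(t)K(t).
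\end{gather*}
Each of the functions $K$, $L$, $\Pi$, $\xi$ changes by a bounded factor when $t$ is halved.

The last estimate shows that $\chi\mapsto K*(K\chi)$ is bounded on the space of measurable functions with $\sup|\chi|/K<\infty$. For the equivalent norms $\sup_te^{-\lambda t}|\chi(t)|/K(t)$, its operator norm tends to zero as $\lambda\to\infty$. Indeed, small $t$ are controlled by $\xi(t)$, and the remaining $t$ by dominated convergence. Hence this operator has spectral radius zero, and so does every operator it dominates. In particular, for fixed $\lambda$ we have $|E_\lambda|\lesssim K$, and $E_\lambda\sim K$ at zero.

\subsection{The generalised Riemann--Liouville derivative}\label{app:DL}

Let $\cS$ be the space of $\chi\in L^1(0,T)\cap C((0,T])$ with $L*\chi\in C^1((0,T])$, and put $D_L\chi=(L*\chi)'$. If $\chi=uK+K*f$ with $f\in L^1(0,T)\cap C((0,T])$, then $\chi\in\cS$ and $D_L\chi=f$. For $v>s$, write
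\[
 \Pi_s\chi(v)=\int_0^s\Pi(v-r)\chi(r)\dd r .
\]
Part (b) below is a quantitative form of the extremum principle in \cite[Appendix B]{FGW}. It needs no H\"older regularity.

\begin{Lemma}\label{lem:restart}
Let $\chi\in\cS$ be real-valued and $0<s<t\le T$.
\begin{enumerate}
\item[(a)] For every $\lambda\in\R$ we have $E_\lambda>0$ and
\[
 \chi(t)=\int_s^tE_\lambda(t-v)\bigl(D_L\chi(v)-\lambda\chi(v)+\Pi_s\chi(v)\bigr)\dd v .
\]
\item[(b)] If $\chi\ge0$ on $[s,t]$ and $\chi(t)=0$, then $D_L\chi(t)\le-\Pi_s\chi(t)$. In particular, $D_L\chi(t)<0$ if moreover $\chi>0$ on $(0,t)$.
\item[(c)] If $\phi\in C^1((0,T])$ and $\phi\chi$ is integrable, then $\phi\chi\in\cS$ and
\[
 D_L(\phi\chi)(t)=\phi(t)D_L\chi(t)+\int_0^t\Pi(t-r)(\phi(t)-\phi(r))\chi(r)\dd r .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $\chi\in L^1(0,T)\cap C((0,T])$, Fubini's theorem gives
\begin{equation}\label{eq:shift}
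 \int_s^tL(t-r)\chi(r)\dd r=(L*\chi)(t)-(L*\chi)(s)+\int_s^t\Pi_s\chi(v)\dd v .
\end{equation}
Convolving with $K$ and differentiating gives the formula in (a) for $\lambda=0$. The general case follows by variation of constants.

In the situation of (b), let $s'\in(s,t)$. Since $\Pi_{s'}\chi\ge\Pi_s\chi$ on $(s',t]$,
\[
 0=\chi(t)\ge\int_{s'}^tK(t-v)\bigl(D_L\chi(v)+\Pi_s\chi(v)\bigr)\dd v .
\]
The bracket is continuous at $t$, so letting $s'\nearrow t$ proves (b). Since $D_LE_\lambda=\lambda E_\lambda$ and $E_\lambda>0$ near zero, (b) shows that $E_\lambda$ has no first zero. This completes (a).

For (c), differentiate the identity
\[
 (L*(\phi\chi))(t)=\phi(t)(L*\chi)(t)+\int_0^tL(t-r)(\phi(r)-\phi(t))\chi(r)\dd r .
\]
This is permitted because the integrand vanishes at $r=t$ and its derivative in $t$ is $O(L(t-r))$ there.
\end{proof}

\end{document}
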